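# On confluence beyond parallel closedness

Claude

*Autonomous unpublished manuscript*

**Abstract.** Huet proved that a left-linear term rewriting system is confluent if, in every critical pair, the inner reduct rewrites to the outer reduct in one parallel step. Lévy asked what happens when the closing step runs the other way, or when its direction varies from pair to pair. This is Problem 13 of the RTA list. We prove confluence for parallel closing steps in arbitrary directions, provided that the ground terms *copied* by closing steps admit no infinite descent of a specific kind. The theorem contains Huet's, allows infinitely many rules, and needs neither termination nor right-linearity. It answers all of Lévy's questions positively for systems with finite reduction graphs, and it yields decidable criteria for systems with infinite ones. The unrestricted problem remains open, but any counterexample must now exhibit such a descent.

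## 1. Introduction

How much do the critical pairs of a non-terminating system say about its confluence? Consider the four rules
$$a \leftarrow b \rightleftarrows c \to d .$$
Both critical pairs are closed in two steps and every term has finitely many reducts. Yet $b$ has two normal forms. A criterion must therefore restrict the way critical pairs are closed, and the most natural restriction is to allow a single step.

**Parallel Closed Systems.** A critical pair consists of an *outer* reduct $s$, obtained by contracting the redex at the root, and an *inner* reduct $t$. Write $\rightrightarrows$ for the contraction of zero or more redexes at pairwise parallel positions. Huet [Hue80] showed that a left-linear system is confluent if $t \rightrightarrows s$ always holds. His proof establishes the diamond property of $\rightrightarrows$.

**Lévy's Problem.** Problem 13 of [DJK91], whose history is told in [Der05], asks whether a left-linear system is also confluent under each of these assumptions on its critical pairs:

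1. $s \rightrightarrows t$;
2. $s \to^= t$;
3. $s \to^= t$ or $t \to^= s$.

Huet's argument fails already for the second. The system
$$e \to e', \qquad k(e,e) \to c, \qquad c \to k(e',e), \qquad c \to k(e,e'), \qquad k(e',e) \rightleftarrows k(e,e')$$
satisfies it. But closing the peak $c \leftarrow k(e,e) \rightrightarrows k(e',e')$ takes two steps from $c$, the second created by the first. So neither parallel steps nor developments have the diamond property. This example is linear, and Huet's theorem on strongly closed systems handles it. The difficulty is to control such lengthening when rules may also duplicate.

**Earlier Approaches.** Four lines of work bear on the problem.

1. Toyama [Toy88] relaxes Huet's condition for root overlaps, and van Oostrom [vO97] replaces parallel steps by developments. Both keep Huet's direction for overlaps below the root.
2. Gramlich [Gra96] and Okui [Oku98] impose conditions on the larger sets of parallel and simultaneous critical pairs.
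3. Oyamaguchi and Ohta [OO97, OO04] admit Lévy's direction, under restrictions on the positions of the closing steps. This is the closest earlier work.
4. Several criteria [HM11, OH14, HNOO19] rely on termination, relative termination or confluence of auxiliary systems derived from the critical pairs. The note [OH14] includes a partial solution of Problem 13.

We use ordinary critical pairs and leave the position and direction of each closing step free. Our hypothesis concerns what the closing steps copy.

**Copying by Closing Steps.** A closing step may duplicate a variable of its critical pair. We show that this is harmless, because one of the overlapping rules already duplicated that variable. It may also duplicate a ground term that neither rule duplicated. From such terms we generate a set $\mathcal U$ of ground terms, and we keep only those from which an overlap closed in Lévy's direction can be reached. A system is *stratified* if these terms contain no infinite sequence in which each is a proper subterm of a reduct of its predecessor.

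The proof transforms conversions into valleys by local replacements, as in [New42, BKO98]. Its invariant traces positions backwards through a conversion, in the spirit of origin tracking [BKV00]. One case of Prop. 5.5 reuses Huet's induction on the amount of nesting between two parallel steps.

**Contributions.**

- Every stratified left-linear system whose critical pairs are closed by a parallel step, in either direction, is confluent (Thm. 5.7).
- All three of Lévy's conditions imply confluence when reduction graphs are finite (Cor. 6.2).
- Stratification has decidable sufficient conditions (Cor. 6.3), and its failure imposes a definite shape on any counterexample (Cor. 6.4).

We do not know whether stratification can be dropped, so these results fall short of a complete solution of Problem 13.

**Structure of the Paper.** Sec. 2 presents an example. Sec. 3 defines closed systems and the moves on conversions. Sec. 4 introduces levels and exposure. Sec. 5 proves the theorem, Sec. 6 applies it, and Sec. 7 concludes.

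## 2. A Running Example

Let $\mathcal E$ be the system
$$\begin{array}{ll}
(1)\ \ d(x) \to p(x,x) \qquad & (4)\ \ g(a) \to g(d(b))\\
(2)\ \ f(d(x),y) \to h(x,y) \qquad & (5)\ \ a \to p(b,b)\\
(3)\ \ h(x,y) \to f(p(x,x),y) \qquad & (6)\ \ b \to s(b).
\end{array}$$
It has two critical peaks:
$$h(x,y) \leftarrow f(d(x),y) \to f(p(x,x),y), \qquad\qquad g(d(b)) \leftarrow g(a) \to g(p(b,b)).$$
They are closed from left to right, that is, in Lévy's direction, by rules (3) and (1).

Both closing steps duplicate. The first duplicates $x$, as the inner step of its peak does. The second duplicates $b$, although rules (4) and (5) are ground. To see the effect, consider
$$g(d(s(b))) \leftarrow g(d(b)) \leftarrow g(a) \to g(p(b,b)) \to g(p(s(b),b)).$$
Once the central peak is replaced by its closing step, the leftmost step is copied into both arguments of $p$. There it meets steps coming from the other side. The proof must show that this cannot go on for ever.

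We also use two variants with the same critical peaks. In $\mathcal E'$, rule (6) is replaced by $b \to f(d(c),c)$ and $c \to s(c)$. In $\mathcal E''$, it is replaced by $b \to g(a)$.

## 3. Closed Rewriting Systems

### 3.1. Terms and overlaps

We use standard first-order notation [BN98]. $\mathrm{Fun}(t)$ is the set of positions of function symbols in $t$. For positions, $\le$ is the prefix order, $p \parallel q$ means that $p$ and $q$ are incomparable, and $p \wedge q$ is their longest common prefix. A *reduct* of $t$ is any $t'$ with $t \to^* t'$.

Fix a set $\mathcal R$, possibly infinite, of rules $l \to r$. In each rule $l$ is linear and not a variable, and $\mathrm{Var}(r) \subseteq \mathrm{Var}(l)$. A variable is **repeated** in a rule if it occurs at least twice in $r$.

An **overlap** consists of variable-disjoint variants $l \to r$ and $l' \to r'$ of rules and a position $o \in \mathrm{Fun}(l)$ such that $l|_o$ and $l'$ have a most general unifier $\theta$. Its **source** is $w = l\theta$. Its **outer reduct** is $r\theta$ and its **inner reduct** is $w[r'\theta]_o$. Since $l$ and $l'$ are linear and variable-disjoint,
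$$w \text{ is linear} \qquad\text{and}\qquad \mathrm{Fun}(w) = \mathrm{Fun}(l) \cup o\,\mathrm{Fun}(l'). \tag{$*$}$$
We include the root overlap of a rule with itself, whose reducts coincide.

**Definition 3.1.** $\mathcal R$ is **closed** if, for every overlap, there is a parallel step from one of its reducts to the other.

Each of Lévy's conditions implies closedness, and so does Huet's. From now on $\mathcal R$ is closed. We fix one such parallel step for each overlap and call it the **closing**. An overlap is **reversed** if $o \ne \epsilon$ and its closing is non-empty and goes from the outer to the inner reduct.

### 3.2. Conversions and moves

A **conversion** is a finite sequence of terms, written from left to right and connected by steps. Each step has a position, a rule $l \to r$ and a direction: *forward* ($\to$) or *backward* ($\leftarrow$). The **left face** and **right face** of a forward step are $l$ and $r$. Those of a backward step are $r$ and $l$.

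Reading a conversion from right to left gives its *mirror image*, in which forward and backward are interchanged. A *factor* is a contiguous part of a conversion. A *peak* is a backward step followed by a forward step, and a *valley* is a conversion without peaks.

A **move** replaces two adjacent steps by a conversion with the same ends. There are three kinds.

- **Exchange.** Two steps at parallel positions, of any directions, are performed in the other order.
- **Pass.** The steps form a peak, and the inner one lies at or below the position of a variable $x$ in the left-hand side of the outer one. If the outer step is forward, $C[l\sigma'] \leftarrow C[l\sigma] \to C[r\sigma]$ becomes $C[l\sigma'] \to C[r\sigma'] \leftarrow^* C[r\sigma]$, with one copy of the inner step for each occurrence of $x$ in $r$. The other case is the mirror image.
- **Merge.** The steps form a peak $C[a\tau] \leftarrow C[w\tau] \to C[b\tau]$, where $w$ is the source of an overlap with reducts $a$ and $b$. The peak is replaced by the instance of the closing, written as a sequence of single steps.

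Every peak admits a move. If the two steps of a merge have the same position, either may be taken as the outer one. In an exchange or a pass, each new step is a **copy** of an old step, with the same rule and direction.

We write $\gamma \Rightarrow \gamma'$ for a move, and call $\gamma'$ a **descendant** of $\gamma$ if $\gamma \Rightarrow^* \gamma'$. To prove confluence, it suffices to show that every conversion has a valley among its descendants.

## 4. Levels and Exposure

### 4.1. Copied terms

A closing **copies** a term $v$ if one of its redexes matches a repeated variable of its rule to $v$. Let $K$ be the set of *non-variable* terms copied by closings. Let $\mathcal U$ and $\mathcal C$ be the least sets of terms such that:

- $v\tau \in \mathcal U$ whenever $v \in K$ and $\tau$ maps every variable of $v$ into $\mathcal C$;
- every subterm of a reduct of a term of $\mathcal U$ is in $\mathcal C$.

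Both sets consist of ground terms. They are empty unless $K$ contains a ground term.

A term is **wild** if some reduct of it contains an instance of the source of a reversed overlap, and **tame** otherwise. Let $\mathcal W$ be the set of wild terms in $\mathcal U$. Write $t \succ u$ if $u$ is a *proper* subterm of a reduct of $t$. This relation is transitive.

**Definition 4.1.** $\mathcal R$, with its chosen closings, is **stratified** if there is no infinite sequence $u_0 \succ u_1 \succ \cdots$ in $\mathcal W$.

In all three systems of Sec. 2 we have $K = \mathcal U = \{b\}$. In $\mathcal E$ the term $b$ is tame. In $\mathcal E'$ it is wild, but $b \not\succ b$. So both are stratified. In $\mathcal E''$ the term $b$ is wild and $b \succ b$.

For the rest of Sec. 4 and in Sec. 5, assume that $\mathcal R$ is stratified. We assign to each term an ordinal, its **level**:

- if $t \in \mathcal C$ is tame, $\mathrm{lev}(t) = 0$;
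- if $t \in \mathcal C$ is wild, $\mathrm{lev}(t)$ is the least non-zero ordinal greater than $\mathrm{lev}(u)$ for all $u \in \mathcal W$ with $t \succ u$;
- if $t \notin \mathcal C$, $\mathrm{lev}(t) = \infty$, a fixed non-zero ordinal above all levels of terms in $\mathcal C$.

The second clause is a well-founded recursion by Def. 4.1. Both $\mathcal C$ and the set of tame terms are closed under reducts and subterms. Hence:

**(L1)** If $t'$ is a subterm of a reduct of $t$, then $\mathrm{lev}(t') \le \mathrm{lev}(t)$.

**(L2)** If $u \in \mathcal W$ and $t \succ u$, then $\mathrm{lev}(u) < \mathrm{lev}(t)$.

The letter $\lambda$ always denotes an ordinal with $1 \le \lambda \le \infty$.

### 4.2. Exposure

Moves carry backward steps to the right and forward steps to the left. We next single out the positions at which a travelling step may still interact with another one.

Let $\alpha$ be a step at position $p$, between $s$ on the left and $s'$ on the right, with left face $a$ and right face $b$. A position $q$ of $s$ is **linked** to a position $q'$ of $s'$ in two cases:

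- $q = q'$ and $q \parallel p$;
- $q = poe$ and $q' = po'e$, where $a|_o = b|_{o'}$ is a variable.

For a prefix-closed set $X$ of positions of $s'$, define a set $\alpha(X)$ of positions $q$ of $s$ as follows.

**(E1)** If $q < p$, then $q \in \alpha(X)$ iff $\alpha$ is forward or $q \in X$.

**(E2)** If $q \in p\,\mathrm{Fun}(a)$, then $q \in \alpha(X)$ iff $\alpha$ is forward or $p \in X$.

**(E3)** Otherwise, $q \in \alpha(X)$ iff $q$ is linked to a position in $X$.

The set $\alpha(X)$ is prefix-closed and depends monotonically on $X$. Put $X/q = \{e \mid qe \in X\}$. If $q \parallel p$, then $\alpha(X)/q = X/q$. If $q \le p$, then $\alpha(X)/q = \alpha^\circ(X/q)$, where $\alpha^\circ$ is $\alpha$ performed in the subterm at $q$. We call these two facts *locality*.

For a conversion $\delta = \alpha_1 \cdots \alpha_n$, put $\delta(X) = \alpha_1(\cdots\alpha_n(X)\cdots)$. The **right-exposed** positions of a term in a conversion are those in $\delta(\emptyset)$, where $\delta$ is the part of the conversion to its right. **Left-exposed** positions are defined in the mirror image. By monotonicity, a position exposed in a factor is exposed in the whole conversion.

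For a step at $p$, a position $o$ of its left face is **exposed** if $po$ is left-exposed in the term on its left. A position $o$ of its right face is exposed if $po$ is right-exposed in the term on its right.

A step is **active** if the root of the left-hand side of its rule is exposed. By (E1) and (E2), the outer step of a pass and both steps of a merge are active.

**Lemma 4.2 (Exposure does not grow).** *If a move replaces $\delta$ by $\delta'$, then $\delta'(X) \subseteq \delta(X)$ for every prefix-closed $X$. Hence no term retained by the move gains left- or right-exposed positions.*

*Proof.* The second claim follows from the first by monotonicity and mirror symmetry.

For an exchange, the two sets agree at and below the positions of the steps, by locality. Any other position belongs to either set iff it is in $X$ or lies above a forward step of $\delta$.

Otherwise $\delta = \alpha\beta$ is a peak $s \leftarrow t \to s'$, with outer step at some $p$. Positions strictly above $p$ are in $\delta(X)$ by (E1). A position parallel to $p$ belongs to either set iff it is in $X$. By locality we may therefore assume $p = \epsilon$.

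Consider a pass with outer rule $l \to r$. Let $y$ be a variable at position $o$ in $l$ and at positions $o_1,\dots,o_k$ in $r$.

- If $\beta$ is outer, then $\mathrm{Fun}(l) \subseteq \delta(X)$. If the inner step is not under $y$, then $\delta'(X)/o = \bigcup_j X/o_j = \delta(X)/o$. If it is, then
$$\delta'(X)/o = \textstyle\bigcup_j \alpha^\circ(X/o_j) \subseteq \alpha^\circ\big(\bigcup_j X/o_j\big) = \delta(X)/o.$$
- If $\alpha$ is outer, then $\epsilon \in \beta(X)$, so $\mathrm{Fun}(r) \subseteq \delta(X)$. Both $\delta'(X)/o_j$ and $\delta(X)/o_j$ equal $\beta^\circ(X/o)$ if the inner step is under $y$, and $X/o$ otherwise.

Finally consider a merge, with $s = a\tau$, $t = w\tau$ and $s' = b\tau$. We have $\mathrm{Fun}(a) \subseteq \delta(X)$. For the function positions of the face of $\alpha$ this is (E2), since $\alpha$ is active. By $(*)$, every other function position of $a$ is a function position of the left-hand side of $\beta$ lying above $\alpha$, or is linked to a function position of that left-hand side. So (E1) or (E3) applies.

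The remaining positions have the form $oe$, with $a|_o$ a variable $y$. As $y$ occurs exactly once in $w$, we have $oe \in \delta(X)$ iff $o'e \in X$ for some occurrence $o'$ of $y$ in $b$. The closing links occurrences of $y$ only to occurrences of $y$. Hence this condition is necessary for $oe \in \delta'(X)$. ∎

**Lemma 4.3 (Exposure of copies).** *Let $\alpha'$ be a copy of $\alpha$ in an exchange or a pass, and let $o$ be a position of one of their faces. If $o$ is exposed for $\alpha'$, then it is exposed for $\alpha$. The subterm at $o$ for $\alpha'$ is a reduct of the subterm at $o$ for $\alpha$.*

*Proof.* The claim on subterms is immediate, and exchanges are covered by locality. By symmetry, take a pass on $s \leftarrow t \to s'$ whose outer step, with rule $l \to r$, is forward.

Each position of $l$ is parallel to the inner step or is a prefix of its position. In the first case it has the same left-exposure in $s$ and $t$. In the second it is left-exposed in $t$.

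Each position of $r$ is parallel to, or a prefix of, the position of each inner copy. These copies are backward. By (E1)–(E3) and prefix-closure, such a position is right-exposed on their left only if it is right-exposed in $s'$.

For an inner copy, the other copies are irrelevant by locality. An exposed position of its right face is right-exposed in $s'$, so the corresponding position of $t$ is right-exposed by (E3). An exposed position of its left face corresponds to a left-exposed position of $s$, by the mirror image of (E3). ∎

### 4.3. Guarded conversions and leaks

**Definition 4.4.** A conversion is **$\lambda$-guarded** if the following hold for every step, with rule $l \to r$ and substitution $\sigma$, and any two distinct occurrences $o,o'$ of a variable $x$ in $r$.

**(G1)** If $\mathrm{lev}(x\sigma) \ge \lambda$, then $o$ is not exposed.

**(G2)** If $x\sigma \notin \mathcal C$, then $o \wedge o'$ is not exposed.

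A single step is $\lambda$-guarded, and so is every factor of a $\lambda$-guarded conversion. The conditions on a forward step depend only on the steps to its right, and those on a backward step only on the steps to its left. Hence a $\lambda$-guarded backward reduction followed by a $\lambda$-guarded forward reduction is $\lambda$-guarded.

**Definition 4.5.** A merge with substitution $\tau$ **leaks at level $\mu$** if one of its closing steps matches a repeated variable $x$ to some $v \in K$ such that:

- $v\tau \in \mathcal W$ and $\mathrm{lev}(v\tau) = \mu$;
- some occurrence of $x$ in the right-hand side of that step is exposed in the new conversion.

A conversion is **$\lambda$-tight** if no move from any of its descendants leaks at a level $\ge \lambda$.

Every conversion is $\infty$-tight. Descendants of a $\lambda$-tight conversion are $\lambda$-tight. So are its factors, because a leak in a factor is a leak in the whole.

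## 5. Confluence of Stratified Systems

We show by induction on $\lambda$ that every $\lambda$-tight conversion can be turned into a valley. The argument has four parts.

- **Guards persist.** Without leaks at levels $\ge\lambda$, moves preserve $\lambda$-guardedness (Lem. 5.1).
- **High ports do not multiply.** In a guarded conversion, a count of exposed positions of level $\ge\lambda$ never increases (Lem. 5.3). We may therefore assume it constant.
- **The threshold drops.** Each further leak at the highest remaining level then decreases a second count (Prop. 5.4). So the induction hypothesis eventually applies.
- **Tame steps travel in parallel.** If the only remaining level is $0$, a direct argument finishes (Prop. 5.5).

### 5.1. Guards and ports

**Lemma 5.1 (Guard preservation).** *If $\gamma$ is $\lambda$-guarded and $\gamma \Rightarrow \gamma'$ does not leak at a level $\ge\lambda$, then $\gamma'$ is $\lambda$-guarded.*

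*Proof.* Retained steps are covered by Lem. 4.2, and copies by Lem. 4.3 and (L1). It remains to consider the new steps of a merge of $C[a\tau] \leftarrow C[w\tau] \to C[b\tau]$. By symmetry, assume that the closing goes from $a$ to $b$. Let $\beta$ be the old forward step.

Suppose that a closing step matches a repeated variable to $v$. Two of its occurrences give parallel positions $q,q'$ of $b$ with $b|_q = b|_{q'} = v$. The other closing steps are parallel to this one, so its exposure can be read in $C[b\tau]$.

Let $y$ be a variable of $v$. It occurs once in $w$, and below both $q$ and $q'$ in $b$. These two occurrences therefore lie at or below distinct occurrences $m,m'$ of a repeated variable $z$ of $\beta$, taken as positions of $b$. Moreover $m \wedge m' = q \wedge q'$, and $y\tau$ is a subterm of the instance of $z$.

If $y\tau \notin \mathcal C$ for some such $y$, then $q \wedge q'$ is not exposed, by (G2) for $\beta$. This gives both conditions.

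Otherwise $\tau$ maps all variables of $v$ into $\mathcal C$. Then $v\tau \in \mathcal C$, so (G2) is vacuous. For (G1), suppose $\mathrm{lev}(v\tau) \ge \lambda$.

- If $v$ is a variable, then $m \le q$, and $m$ is not exposed by (G1) for $\beta$.
- If $v$ is not a variable, then $v\tau \in \mathcal U$, and $v\tau$ is wild because $\lambda \ge 1$. Thus $q$ is not exposed, as otherwise the move would leak. ∎

An active step has a **root port**, the root of its left-hand side. It also has a **proper port** at each exposed non-root function position of either face. Inactive steps have no ports. The *term* of a port is the subterm at its position, and its *level* is the level of that term.

The **sites** of a move $\gamma \Rightarrow \gamma'$ are the ports of $\gamma'$, together with the following if the move merges $C[a\tau] \leftarrow C[w\tau] \to C[b\tau]$:

- the non-root function positions of $a$ that are left-exposed in $C[a\tau]$;
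- the non-root function positions of $b$ that are right-exposed in $C[b\tau]$.

Closing steps are pairwise parallel. By locality, their ports are therefore distinct positions of these two kinds, and we identify them accordingly. The one exception is the root port of a closing step at the root of $a$ and $b$.

**Lemma 5.2 (Parents).** *Each site of a move $\gamma \Rightarrow \gamma'$ can be assigned a port of $\gamma$, its parent, so that the following hold.*

1. *The term at a site is a reduct of the term of its parent.*
2. *The children of the root port of a step are root ports. For a retained step, the only possible child is its own root port. For an exchanged or passed step, the children are the root ports of its active copies.*
3. *In a merge, the root port of the inner step has no child. That of the outer step has a child only if the closing is a single step at the same position, and the child is then the root port of that step.*
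4. *If a port has two children, its term is a subterm of a reduct of the instance of a repeated variable that has an exposed right-hand side occurrence in $\gamma$. Moreover, either the move is a pass and the port belongs to the inner step, which has two active copies, or the move is a merge and the term of the port is a proper subterm of the inner redex.*

*Proof.* A port of a retained step is its own parent. A port of a copy has the corresponding port of the original as parent. These are ports of $\gamma$ by Lem. 4.2 and 4.3. Only the inner step of a pass can have two copies. If two of them are active, then the variable under which they lie is repeated and has an exposed occurrence, by prefix-closure and Lem. 4.3.

Now let the move merge a peak $\alpha\beta$. We use positions relative to $a$, $w$ and $b$, and let $p$ be the position of $\beta$. For a site $q$ in $b$ there are three cases.

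- $q \le p$. Then $\alpha$ is the outer step, and $q$ is a non-root function position of its left-hand side. It is right-exposed in $C[w\tau]$, since $\beta$ is forward. This port of $\alpha$ is the parent.
- $q$ is a non-root function position of the right-hand side of $\beta$. This port of $\beta$ is the parent.
- Otherwise, a unique position $q_0$ of $w$ is linked to $q$ across $\beta$. It is a function position that is neither above $p$ nor a function position of the left-hand side of $\beta$. By $(*)$, it is a non-root function position of the left-hand side of $\alpha$. It is exposed by (E3), and this port is the parent.

Sites in $a$ are treated in the mirror image. Their parents lie on left faces, whereas those just assigned lie on right faces. The exceptional root port has the root port of the outer step as parent. Items 1–3 follow.

Two sites in $b$ can share a parent only in the third case. Then $q_0$ lies at or below a repeated variable of $\beta$, which has an exposed occurrence. Also, $q_0$ is strictly below the root of the inner redex, whether the inner step is $\alpha$ or $\beta$. This proves item 4. ∎

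Given $\lambda$, call a port **high** if its level is $\ge\lambda$, and **low** otherwise. Let $N_\lambda(\gamma)$ be the number of high ports of $\gamma$.

**Lemma 5.3 (Counting).** *If $\gamma$ is $\lambda$-guarded and $\gamma \Rightarrow \gamma'$, then $N_\lambda(\gamma') \le N_\lambda(\gamma)$. If equality holds, each high port of $\gamma$ has exactly one child, which is a high port.*

*Proof.* The parent of a high port is high, by Lem. 5.2(1) and (L1). A high port has at most one child, by Lem. 5.2(4), (G1) and (L1). ∎

### 5.2. Confluence proof

Call $\gamma$ **$\lambda$-stable** if all its descendants are $\lambda$-guarded and have the same value of $N_\lambda$. Among these descendants, the parent of a low port is low, by Lem. 5.3. Hence the greatest level of a low port never increases.

**Proposition 5.4 (Lowering the threshold).** *Let $\gamma$ be $\lambda$-stable, and suppose that the greatest level of its low ports is $\kappa \ge 1$. Then $\gamma$ has a $\kappa$-tight descendant.*

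*Proof.* Call a proper port *special* if its term reduces to some $u \in \mathcal W$ with $\mathrm{lev}(u) \ge \kappa$. By Lem. 5.2(1)–(3), the parent of a special port is special.

We claim that, in a move from a descendant of $\gamma$, a special port has at most one child. Suppose it has two. By Lem. 5.2(4), and since the port is proper, its term is a proper subterm of a reduct of the inner redex. By (L2), that redex has level greater than $\kappa$. The inner step is active, so it has a root port, which must be high. This root port has at least two children if the move is a pass, and none if it is a merge. Both contradict Lem. 5.3.

So the number of special ports never increases. Now suppose that a move leaks at a level $\ge\kappa$. The exposed occurrence of the repeated variable is a non-root position holding a term $v \in K$. As $v$ is not a variable, this position is a site. It is not a port, since it is a variable position of one closing step and is parallel to the others. Its parent is a proper port whose term reduces to $v\tau$, so the parent is special and has no other child. The number of special ports therefore decreases.

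A descendant of $\gamma$ with the least number of special ports is thus $\kappa$-tight. ∎

**Proposition 5.5 (The tame case).** *If $\gamma$ is $\lambda$-stable and all its low ports have level $0$, then some descendant of $\gamma$ is a valley.*

*Proof.* The hypotheses pass to all descendants. Call a step *rigid* if it is active and its root port is high. An active step that is not rigid has a redex of level $0$. Lem. 5.2 and 5.3 give the following facts.

(a) In an exchange or a pass, a rigid step has exactly one copy, which is rigid. Copies of other steps are not rigid. For the first assertion, note that a rigid step has exactly one active copy. If it passed under a repeated variable, (G1) would make all its copies inactive.

(b) The inner step of a merge is not rigid. If the outer step is rigid, the merge yields a single rigid step. Otherwise the outer redex is tame, the overlap is not reversed, and no new step is rigid.

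(c) If the inner step of a pass is rigid, so is the outer one. Indeed the outer step is active, and (L1) applies.

A *bundle* is a non-empty sequence of consecutive non-rigid steps, with the same direction and pairwise parallel positions. Its steps can be reordered by exchanges. We maintain a division of the conversion into rigid steps and bundles, starting with singleton bundles and discarding any that become empty. Consider the triple $(A,B,D)$, ordered lexicographically, where:

- $A$ counts the pairs, in left-to-right order and not necessarily adjacent, of the forms (backward bundle, forward bundle), (backward bundle, rigid step) and (rigid step, forward bundle);
- $B$ is the number of steps;
- $D$ counts the pairs of a backward rigid step and a later forward rigid step.

If the conversion is not a valley, a backward item is immediately followed by a forward item. We show that the triple can be decreased.

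*Two rigid steps.* By (b) they do not overlap. By (a), an exchange or a pass transposes them. This preserves $A$ and $B$ and decreases $D$.

*A bundle and a rigid step.* Suppose that some step of the bundle overlaps the rigid step. Bring it next to the rigid step and merge. By (b) the result is one rigid step, in some direction. So $A$ does not increase and $B$ decreases.

Otherwise, by (c), each step of the bundle is parallel to the rigid step or lies under one of its variables. Move them all across it. Their copies are pairwise parallel and form a bundle, so $A$ decreases.

*A backward bundle $P$ and a forward bundle $Q$.* We transform them into at most one forward bundle followed by at most one backward bundle, which decreases $A$. Following Huet, we use induction on the number of positions of their common source that lie at or below both a step of $P$ and a step of $Q$.

Suppose that $\alpha \in P$ and $\beta \in Q$ overlap. Bring them together and merge.

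- If $\alpha$ is strictly below $\beta$, the closing is empty or forward by (b). It replaces $\beta$ in $Q$, and $\alpha$ is removed from $P$.
- If $\beta$ is strictly below $\alpha$, proceed symmetrically.
- If the positions are equal, remove both steps and add the closing to the bundle that has its direction.

In each case the steps of each bundle remain pairwise parallel. No position at or below the inner redex is counted any more, and no new position is counted. The induction hypothesis applies.

If no two steps overlap, group the steps under the outermost positions of $P \cup Q$. Steps of different groups can be exchanged. Each group consists of one outermost step and some steps of the other bundle under its variables. Pass those across it. The resulting forward steps are pairwise parallel, and so are the backward ones.

Thus the process ends, and it ends in a valley. ∎

**Proposition 5.6 (Tight conversions).** *Every $\lambda$-tight conversion has a valley among its descendants.*

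*Proof.* By induction on $\lambda$.

First let $\gamma$ be $\lambda$-tight and $\lambda$-guarded. By Lem. 5.1, all its descendants are $\lambda$-guarded. By Lem. 5.3, a descendant $\gamma_1$ that minimises $N_\lambda$ is $\lambda$-stable. If all low ports of $\gamma_1$ have level $0$, apply Prop. 5.5. Otherwise Prop. 5.4 gives a $\kappa$-tight descendant with $1 \le \kappa < \lambda$, and the induction hypothesis applies. In both cases $\gamma$ has a descendant that is a valley, and this valley is $\lambda$-guarded.

Now let $\gamma$ be any $\lambda$-tight conversion. Divide it into *blocks*, each a forward or backward reduction that is $\lambda$-guarded on its own. Single steps will do initially.

Suppose that a backward block is immediately followed by a forward block. Together they form a $\lambda$-guarded and $\lambda$-tight conversion. By the first part, moves turn it into a $\lambda$-guarded valley. We regard this valley as a forward block followed by a backward block, either of which may be empty.

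The whole conversion remains $\lambda$-tight, and the number of pairs of a backward block and a later forward block decreases. Repeating this yields a valley. ∎

**Theorem 5.7 (Confluence).** *Every left-linear, closed and stratified term rewriting system is confluent.*

*Proof.* Every conversion is $\infty$-tight. By Prop. 5.6, its ends are connected by a valley. ∎

## 6. Applications

In this section $\mathcal R$ is left-linear and closed, but is not assumed stratified.

### 6.1. Huet's theorem and finite reduction graphs

**Corollary 6.1.** *If every term of $\mathcal U$ is tame, then $\mathcal R$ is confluent.*

*Proof.* $\mathcal W$ is empty. ∎

This includes Huet's theorem, where no overlap is reversed and so every term is tame. It also allows reversed overlaps anywhere, as long as they cannot be reached from $\mathcal U$.

**Corollary 6.2.** *If every term of $\mathcal W$ has finitely many reducts, then $\mathcal R$ is confluent. In particular, each of Lévy's three conditions implies confluence for left-linear systems in which every term has finitely many reducts.*

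*Proof.* Let $m(u)$ be the greatest size of a reduct of $u$. If $u \succ u'$, then every reduct of $u'$ is a proper subterm of a reduct of $u$. So $m(u) > m(u')$, and $\mathcal R$ is stratified. ∎

Cycles, such as those caused by permutative rules, are therefore no obstacle. The opening example of Sec. 1 shows that the corollary fails if two consecutive steps are allowed in a closing.

### 6.2. Decidable criteria

Let $\Sigma$ be the least set of function symbols that contains those occurring in $K$, and that contains the symbols of $r$ whenever $l \to r$ is a rule and $l$ is a term over $\Sigma$. Call such rules **usable**. By induction, every term of $\mathcal C$ is over $\Sigma$, so only usable rules apply to it.

**Corollary 6.3.** *$\mathcal R$ is confluent in each of the following cases.*

1. *No reversed overlap has its source over $\Sigma$.*
2. *No root symbol of a term of $K$ occurs in the right-hand side of a usable rule.*

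*For finite left-linear systems, it is decidable whether closings satisfying one of these conditions exist.*

*Proof.* In the first case every term of $\mathcal U$ is tame.

In the second, let $H$ be the set of root symbols of terms of $K$. Let $h(t)$ be the greatest number of occurrences of symbols of $H$ on a branch of $t$. Usable rules do not increase $h$. Let $u \in \mathcal U$, so that its root is in $H$, and consider a reduction from $u$. Until a root step occurs, the arguments of the root have $h$ less than $h(u)$. The first root step removes the root symbol and introduces no symbol of $H$, so from then on the whole term has $h$ less than $h(u)$. Hence $u \succ u'$ implies $h(u) > h(u')$.

A finite system has finitely many overlaps up to renaming, each with finitely many candidate closings. For each choice, $K$ and $\Sigma$ are computable. ∎

The first condition applies to $\mathcal E$, where $\Sigma = \{b,s\}$. The second applies to $\mathcal E'$, where $H = \{b\}$ and rules (4) and (5) are not usable.

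### 6.3. The shape of a counterexample

**Corollary 6.4.** *Suppose that $\mathcal R$ is not confluent. Then, for every choice of closings, some closing copies a ground term and $\mathcal W$ contains an infinite $\succ$-chain. If $\mathcal R$ is finite and all terms of $K$ are ground, some closing copies a wild term $u$ such that $u \to^+ C[u]$ for a non-empty context $C$.*

*Proof.* The first claim is the contrapositive of Thm. 5.7. Under the additional hypotheses $\mathcal U = K$ is finite, so some term occurs twice in the chain. Transitivity gives $u \succ u$. ∎

## 7. Conclusions

For stratified systems, the direction of the closing steps in Huet's criterion is immaterial. The proof does without a diamond property for parallel steps. It uses the fact that duplication inherited from a single step takes place at positions that are not exposed. Duplication introduced by a closing step consumes a port above everything it can later copy.

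One case of Lévy's problem remains. In it, the ground terms generated by copying contain one another indefinitely through reduction, while still reaching reversed overlaps. The system $\mathcal E''$ shows that closedness does not exclude this situation, and our levels are then undefined. We have neither a proof nor a counterexample for that case.

It would also be interesting to allow developments as closings, as [vO97] does in Huet's direction. Nested closing steps expose one another's positions, so the count of ports would have to be refined.
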